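\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gm}{\mathbb G_{\rm m}}
\newcommand{\TT}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\h}{\operatorname{h}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\e}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Uniform bounds for multiple roots]{Uniform bounds for the multiple roots of sparse polynomials}
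\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11C08; Secondary 11G50.}
\keywords{Sparse polynomial, multiple root, tangential intersection, uniformity.}

\begin{abstract}
Amoroso, Sombra and Zannier showed that the multiple non-cyclotomic roots of the polynomials with given algebraic coefficients and varying exponents come from the multiple factors of finitely many multivariate polynomials. We prove that the number of these polynomials can be bounded in terms of the number of coefficients alone, even when the coefficients are arbitrary complex numbers, and that they account for the exact multiplicities. One ingredient is the recently proved Zilber--Pink conjecture for tori.

Without this ingredient, we also prove an effective bound for their degrees. It is optimal in the height and in the degree of the coefficients, up to a logarithmic factor whose removal is equivalent to Lehmer's conjecture.
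\end{abstract}

\maketitle

\section{Introduction}

Fix the coefficients of a polynomial and let its exponents vary. In how many essentially different ways can it acquire a multiple root?

To make this precise, let $N\ge1$ and $\gamma=(\gamma_0,\dots,\gamma_N)\in\C^{N+1}$. For $a\in\Z^N$, and for a matrix $B\in\Z^{N\times n}$ with rows $b_1,\dots,b_N$, put
\[
f_a=\gamma_0+\sum_{i=1}^N\gamma_it^{a_i}\in\C[t^{\pm1}],\qquad
F_B=\gamma_0+\sum_{i=1}^N\gamma_iy^{b_i}\in\C[y_1^{\pm1},\dots,y_n^{\pm1}].
\]
We call $B$ \emph{primitive} if its columns are part of a basis of $\Z^N$. We write $|\cdot|$ for the maximum norm and $\mu_\infty$ for the group of roots of unity.

If $a=B\theta$ with $\theta\in\Z^n$, then $f_a=F_B(t^\theta)$, where $t^\theta=(t^{\theta_1},\dots,t^{\theta_n})$. Suppose that $f_a\ne0$ has a root $\xi\in\C^\times$ of multiplicity $e$. We say that $B$ \emph{explains} this root if $a=B\theta$ and $F_B$ has an irreducible factor of multiplicity $e$ that vanishes at $\xi^\theta$. If $B$ is primitive and $e\ge2$, this forces $n\le N-1$, because a linear polynomial is squarefree.

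Amoroso, Sombra and Zannier \cite[Theorem 1.1]{ASZ} proved that, for algebraic $\gamma$, there is an effective constant $C=C(N,\gamma)$ with the following property. Every multiple root $\xi\notin\mu_\infty$ of a nonzero $f_a$ comes from a multiple factor of some $F_B$ with $B$ primitive, $a=B\theta$, $|B|\le C$ and $|\theta|\le C|a|$. Thus finitely many matrices suffice for each $\gamma$. Roots of unity have to be excluded \cite[Example 1.2]{ASZ}. Our main result bounds the number of matrices independently of $\gamma$.

\begin{theorem}\label{uniform}
For every $N\ge1$ there is a constant $c(N)$ with the following property. For every $\gamma\in\C^{N+1}$ there is a set $\mathcal B$ of at most $c(N)$ primitive matrices such that, for all $a\in\Z^N$ with $f_a\neq0$, every multiple root $\xi\in\C^\times\setminus\mu_\infty$ of $f_a$ is explained by a matrix in $\mathcal B$.
\end{theorem}

In particular, \cite[Corollary 1.3]{ASZ} holds uniformly.

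\begin{corollary}
For every $\gamma\in\C^{N+1}$, the vectors $a$ such that $f_a$ is nonzero and has a multiple root in $\C^\times\setminus\mu_\infty$ lie in at most $c(N)$ proper linear subspaces of~$\Q^N$.
\end{corollary}

In contrast with their number, the size of the matrices does depend on $\gamma$.

\begin{example}\label{ex}
For $n\ge2$ and $\xi\in\Qb^\times\setminus\mu_\infty$, the trinomial
\begin{equation}\label{ex1}
(n-1)-n\,t/\xi+(t/\xi)^n
\end{equation}
has a multiple root at $\xi$, and its height is at most $n\h(\xi)+\log n$. For $k\ge1$, $\xi=2^{1/2^k}$ and $n=(k+1)2^k$, the quadrinomial
\begin{equation}\label{ex2}
-2+t^{2^k}+\xi t^{n-1}-t^n
\end{equation}
has a multiple root at $\xi$, and its height is $\log2$. We check in \S\ref{s:lehmer} that both roots require $|B|\ge n$.
\end{example}

Suppose that $[\Q(\gamma):\Q]\le\delta$ and that the projective Weil height of $\gamma$ is at most~$h$. The proof in \cite{ASZ} gives $C\ll_{N,\delta}(1+h)^{2(N-1)}$. Our second result shows that Example~\ref{ex} is essentially the worst case.

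\begin{theorem}\label{size}
There is an effectively computable $c'=c'(N)$ such that, for $\gamma$ as above, every multiple root $\xi\in\Qb^\times\setminus\mu_\infty$ of a nonzero $f_a$ is explained by a primitive matrix $B$ with $a=B\theta$, $|\theta|\le c'|a|$ and
\[
|B|\le c'\,\delta\,(h+\log3\delta)\,(\log3\delta)^3 .
\]
\end{theorem}

For $N\ge3$ the factor $\delta(h+\log3\delta)$ cannot be lowered, and the factor $(\log3\delta)^3$ can be removed if and only if Lehmer's conjecture holds (Proposition~\ref{lehmer}).

The two theorems rest on different foundations. Theorem~\ref{size} uses only long-established results. Theorem~\ref{uniform} also uses the Zilber--Pink conjecture for tori, a very recent result that we quote as Theorem~\ref{ZP}, and our proof gives no value for $c(N)$.

We deduce both from statements on one-parameter subgroups, presented in \S\ref{s:statements}. After some lemmas in \S\ref{s:lemmas}, these statements are proved in \S\ref{s:count} and \S\ref{s:tangent}. Theorems~\ref{uniform} and~\ref{size} follow in \S\ref{s:main}, and \S\ref{s:lehmer} deals with optimality.

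\section{Intersections and tangencies with one-parameter subgroups}\label{s:statements}

We start with some notation. For $a\in\Z^n\setminus\{0\}$, let $\TT_a\subset\Gm^n$ be the image of $t\mapsto t^a$, and put $\partial_a=\sum_ia_ix_i\,\partial/\partial x_i$. Let $\rho(a)\le\infty$ be the least norm of a nonzero integer vector orthogonal to $a$.

The \emph{width} $w_a(P)$ of a nonzero Laurent polynomial $P$ is the largest difference between two values of $\langle\cdot,a\rangle$ on its support. The width of a product is the sum of the widths. For $x\in\Gm^n$ we put $P_x(u)=P(xu)$.

A \emph{coset} is a translate of a subtorus, and a \emph{class} is an element of $\Qb^\times/\mu_\infty$. The degree of a subvariety of $\Gm^n$ is the sum of the degrees of the closures of its components in $\mathbb P^n$. The height $\h$ of a polynomial or of a vector is the absolute logarithmic projective Weil height. For a point $x\in\Gm^n(\Qb)$ we set $\h(x)=\h(1:x)$.

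The argument of \cite{ASZ} refines the theorem of Bombieri and Zannier on Schinzel's conjecture, see \cite[Theorem 4.1]{BMZ}. That theorem says that, if $X$ has codimension at least $2$ and $X\cap\TT_a$ contains a non-torsion point, then $\rho(a)$ is bounded in terms of $X$. An explicit version is in \cite{AAS}. It is a special case of the following statement.

\begin{theorem}[Zilber--Pink for tori]\label{ZP}
Let $V\subset\Gm^n$ be an irreducible variety over $\Qb$ that lies in no proper algebraic subgroup. Then the points of $V(\C)$ lying in algebraic subgroups of dimension less than $n-\dim V$ are not Zariski dense in $V$.
\end{theorem}

As reported in \cite[\S1]{DO}, a proof of the Zilber--Pink conjecture for mixed Shimura varieties, which implies Theorem~\ref{ZP}, was announced by Alp\"oge, and a proof with a Lean formalization was published by OpenAI \cite{OAI}. We rely on that report. Theorem~\ref{ZP} is used only through Lemma~\ref{dense}, and only for Theorems~\ref{tangent} and~\ref{uniform}.

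\begin{theorem}\label{count}
There is an effectively computable $c=c(n,d)$ with the following property. Let $X\subset\Gm^n$ be a subvariety over $\Qb$ of degree at most $d$ and of dimension at most $n-2$. If $\rho(a)>c$, then the $\xi\in\Qb^\times$ with $\xi^a\in X$ lie in at most $c$ classes.
\end{theorem}

Apart from its effectivity, this could also be deduced from Theorem~\ref{ZP}. We give a direct proof by Thue's method, in the spirit of \cite{AMZ}. The heart of the paper is the next result.

\begin{theorem}\label{tangent}
There is a constant $c=c(n,d)$ with the following property. Let $F\in\C[x_1,\dots,x_n]$ be irreducible of degree at most $d$, and suppose that it defines a hypersurface $W\subset\Gm^n$ which is not a coset. Then the points
\[
x=\xi^a\in W\quad\text{with}\quad a\in\Z^n\setminus\{0\},\quad\xi\in\C^\times\setminus\mu_\infty,\quad\partial_aF(x)=0
\]
all lie on one hypersurface of degree at most $c$ that does not contain $W$.
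\end{theorem}

For a fixed plane curve over $\Qb$, the finiteness of such tangencies is due to March\'e and Maurin \cite{MM}; see \cite{BCO} for curves in other groups. For $n=2$, Theorem~\ref{tangent} bounds the number of non-torsion tangencies by a function of the degree.

The Zilber--Pink conjecture is known to imply uniform versions of itself, see \cite{Zil,Sto}. That argument does not give Theorem~\ref{tangent}, because the equation $\partial_aF=0$ changes with the subgroup: every new point brings new parameters. We use Theorem~\ref{ZP} to show that these parameters have very small height. A height inequality then forces a projection of the points to be very close to a hypersurface at the archimedean places, and an interpolation determinant rules this out.

\section{Auxiliary lemmas}\label{s:lemmas}

Let $\|P\|$ be the largest absolute value of a coefficient of a complex polynomial $P$. Gelfond's inequality \cite[Lemma 1.6.11]{BG} states that $\prod_i\|P_i\|\le e^{O(k)}\|\prod_iP_i\|$ when the product has degree at most $k$. Consequently, a factor of a polynomial $A$ over $\Qb$ has height at most $\h(A)+O(\deg A)$. The constants depend only on the number of variables.

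The first lemma is Zhang's absolute Siegel lemma \cite[Lemme 4.7]{DP}, combined with Hadamard's inequality. It involves the rank of the system, and not the number of equations.

\begin{lemma}\label{siegel}
A homogeneous linear system over $\Qb$ in $M$ unknowns, of rank $M'<M$ and whose equations have height at most $\cH$, has a nonzero solution of height at most $\frac{M'}{M-M'}(\cH+\log M)+\log M$.
\end{lemma}

The second is Lenstra's gap principle \cite{Len}.

\begin{lemma}\label{gap}
Let $F$ be a Laurent polynomial over $\Qb$ with $\nu$ terms, and let $\xi\in\Qb^\times$. If $F$ vanishes at $\xi^a$ and no nonempty proper subsum does, then $w_a(F)\h(\xi)\le\nu(\h(F)+\log\nu)$.
\end{lemma}

\begin{proof}
We may assume $w_a(F)>0$. Split the terms into those with $\langle m,a\rangle\le u$ and those with $\langle m,a\rangle\ge u+g$, where $g\ge w_a(F)/\nu$. Let $\beta\neq0$ be $\xi^{-u}$ times the value of the first part; it is also $-\xi^{-u}$ times the value of the second. Hence $|\beta|_v$ is at most $\min(1,|\xi|_v)^g$ times the largest $v$-adic absolute value of a coefficient, with an extra factor $\nu$ if $v$ is archimedean. Now apply the product formula.
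\end{proof}

\begin{lemma}\label{taylor}
Let $\phi_1,\dots,\phi_n\in\Qb[[\tau_1,\dots,\tau_r]]$ have no constant term. Suppose that $P_j(1+\tau,1+\phi_j)=0$, where $P_j$ is a polynomial of degree at most $d$ whose last partial derivative does not vanish at $(1,\dots,1)$. Then, for $T\ge1$, the coefficients of order at most $T$ of all the series $\prod_j(1+\phi_j)^{\mu_j}$ with $\mu\in\Z^n$, $|\mu|\le k$, form a vector of height at most
\[
2T\sum_j\h(P_j)+O_{n,r,d}\bigl(T\log(2+k/T)\bigr).
\]
\end{lemma}

\begin{proof}
Normalize these partial derivatives to be $1$. Let $\Gamma_v\ge1$ be the largest $v$-adic absolute value of a coefficient of the polynomials $P_j(1+\tau,1+\phi)$. The normalized sum of the $\log\Gamma_v$ is at most $\sum_j\h(P_j)+O(1)$.

If $|g|_v=\Gamma_v$, then $g\phi_j(\tau/g^2)$ solves an equation $\phi=Q(\tau,\phi)$, where $Q$ has coefficients of absolute value at most $1$ and $Q$, $\partial Q/\partial\phi$ vanish at the origin. So at a finite place the coefficients in the statement are at most $\Gamma_v^{2T}$. At an infinite place, $(1+\phi_j)^{\pm1}$ is majorized by $(1-c\,\Gamma_v^2\sum_i\tau_i)^{-1}$ with $c=O(1)$. This gives the bound $(rc\,\Gamma_v^2)^T\binom{nk+T}{T}$.
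\end{proof}

\begin{lemma}\label{zero}
Let $V\subset\Gm^{r+1}$ be defined by an irreducible polynomial $P$ of degree at most $d$. Let $A_1,\dots,A_e$ be polynomials of degree at most $k$, linearly independent on $V$, and let $T\ge e+\e k$ with $k\ge1$ and $\e>0$. Consider the points of $V$ with $\partial P/\partial y_{r+1}\ne0$ at which some nontrivial linear combination of the $A_i$ vanishes to order at least $T$ on $V$. They are all zeros of one nonzero polynomial in $y_1,\dots,y_r$, of degree effectively bounded in terms of $r,d,e,\e$.
\end{lemma}

With $P=y_{r+1}-1$, this covers the case $V=\Gm^r$.

\begin{proof}
The derivations $P_{y_{r+1}}\partial/\partial y_i-P_{y_i}\partial/\partial y_{r+1}$, where the subscripts denote partial derivatives, preserve the ideal $(P)$ and span the derivations of the function field of $V$. So some generalized Wronskian of the $A_i$, formed with products of fewer than $e$ of them, is nonzero on $V$. It has degree $O(k)$, and a column operation shows that it vanishes to order at least $\e k$ at the points in question.

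Its resultant with $P$ with respect to $y_{r+1}$ is nonzero, has degree $O(k)$, and vanishes to order at least $\e k$ at the projections of these points. We conclude by the theorem of Waldschmidt and Skoda \cite[\S7.5]{Wal}: if a nonzero polynomial of degree $k'$ vanishes to order $T'$ on a finite subset of $\C^r$, then a nonzero polynomial of degree at most $rk'/T'$ vanishes on that set. By linear algebra, the same holds for infinite sets and over $\Qb$.
\end{proof}

\begin{lemma}\label{small}
Let $P\ne0$ be a polynomial over $\Qb$ of degree at most $d$ in $n\ge2$ variables, and put $\Theta=d(200n^5\log(n^2d))^{n^3}$. Let $u\in\Z^n$ be such that $\langle\cdot,u\rangle$ is injective on the support of $P$. Then the roots $\omega\neq0$ of $P(t^u)$ with $2|u|\h(\omega)\le1/\Theta$ lie in at most $\Theta^n$ classes.
\end{lemma}

\begin{proof}
By Amoroso and Viada \cite[Theorem 1.2]{AV}, the points of height at most $1/\Theta$ on $\{P=0\}$ lie in at most $\Theta^n$ cosets contained in $\{P=0\}$. By linear independence of characters, on each of these cosets some $x^{m-m'}$ is constant, with $m\ne m'$ in the support of $P$. This determines the class of $\omega$.
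\end{proof}

\section{Proof of Theorem \ref{count}}\label{s:count}

We use induction on $n$. If $n\le2$, then $X$ has at most $d$ points, and each gives at most one class. Let $n\ge3$. We may assume that $X=W$ is irreducible. If $\dim W\le n-3$, we forget the last coordinate and apply the induction hypothesis. So let $\dim W=n-2$.

Let $\Xi$ be a finite set of solutions in distinct classes. We suppose that $\#\Xi$ and $\rho(a)$ exceed an effective constant, to be enlarged finitely many times, and we derive a contradiction. B\'ezout's theorem and the case just treated give the following.
\begin{itemize}
\item[(D)] A Laurent polynomial of bounded degree that does not vanish on $W$ vanishes at $\xi^a$ for only boundedly many $\xi\in\Xi$.
\end{itemize}
The constants $c_1,c_2$ below depend only on $n$ and $d$.

\subsection*{A wide equation}
We may assume that $x_1,\dots,x_{n-2}$ are algebraically independent on $W$. Let $F_1$ and $F_2$ be the irreducible polynomials that relate them to $x_{n-1}$ and to $x_n$. They are coprime and have degree at most $d$.

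Consider the lattice generated by the differences of exponents within $F_1$ and within $F_2$. If its rank is less than $n$, then up to monomial factors $F_1$ and $F_2$ are coprime polynomials in fewer than $n$ monomials of bounded degree, and we conclude by induction. Otherwise $W$ has finite stabilizer, and one of the two, say $F$, satisfies $D:=w_a(F)\ge|a|/c_1$.

\subsection*{A narrow equation}
Let $Q\ge2$ be an integer. Dirichlet's theorem gives $1\le q\le Q^n$ and $b\in\Z^n$ with $|b|=q$ such that $u=qa-|a|b$ satisfies $|u|\le|a|/Q$. The closure of $W\cdot\TT_b$ is an irreducible hypersurface. Its equation $P$ divides the nonzero resultant in $t$ of $F_1(xt^b)$ and $F_2(xt^b)$, taken after removing powers of $t$. Moreover $\langle\cdot,b\rangle$ is constant on the support of $P$. Hence
\begin{equation}\label{dirichlet}
\deg P\le4d^2q,\qquad w:=w_a(P)=w_u(P)/q\le8d^2c_1D/Q .
\end{equation}
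Since $\rho(a)$ is large, $\langle\cdot,a\rangle$ is injective on the support of $P$, and $w>0$.

We will choose $Q$ in terms of $n$ and $d$. Constants denoted by $C$ may depend on $Q$. Using a bounded basis of $b^\perp\cap\Z^n$, we view $P$ as an irreducible polynomial in monomials $y_1,\dots,y_{n-1}$, with $y_{n-1}$ occurring in it. These monomials take the value $\xi^\beta$ at $\xi^a$, for some $\beta\in\Z^{n-1}$, and they map $W$ dominantly to the hypersurface $V=\{P=0\}\subset\Gm^{n-1}$.

By (D), we may discard the $\xi$ at which $\partial P/\partial y_{n-1}$ or a proper subsum of $F$ vanishes. After translating $W$, we may assume that $1\in\Xi$. Put
\[
h=\max_{\xi,\xi'\in\Xi}\h(\xi/\xi'),
\]
and write $P_\xi$ and $F_\xi$ for the translates by $\xi^\beta$ and $\xi^a$. Lemma~\ref{small}, applied to $P$ viewed as a linear form in its monomials, gives
\begin{equation}\label{lower}
wh\ge1/C .
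\end{equation}

Let $\Delta$ be the Newton polytope of $P$, and let $E(k)$ be the number of lattice points in $k\Delta$. By Ehrhart's theorem, $E$ is a polynomial of degree less than $n$. So there is $k_0\le C$ such that, for $k\ge k_0$,
\begin{equation}\label{ehrhart}
E(k)-E(k-1)\le\frac nkE(k-1),\qquad E(2k)\le2^nE(k).
\end{equation}

Fix $\xi\in\Xi$, and consider the polynomials supported on $k_0\Delta$ that vanish at $(\xi'/\xi)^\beta$ for all $\xi'\in\Xi$. By (D) they are the multiples of $P_\xi$, and they form a space of dimension at least $E(k_0-1)$. The equations have height at most $k_0wh$. Lemma~\ref{siegel} and Gelfond's inequality give
\begin{equation}\label{hP}
\h(P_\xi)\le nwh+C .
\end{equation}

\subsection*{The auxiliary polynomial}
Define $\Delta'$ and $E'$ for $F$ in the same way. Choose $L$, depending only on $n$ and $d$, such that
\[
E'(L)-E'(L-1)\le E'(L)/(n2^{n+1}).
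\]
Put $S=L\Delta'\cap\Z^n$ and $e=\#S$. For $0<\e\le1/(k_0+1)$ set
\[
k=\lceil LD/w\rceil+k_0,\qquad T=\lceil\e k\rceil+e\le\e LD/w+e+2 .
\]

By the box principle, $k\Delta$ contains a set $J$ of at least $E(k)/(2k)$ lattice points on which $\langle\cdot,\beta\rangle$ varies by less than $w$. No nonzero multiple of $P$ is supported on a translate of $J$, because its width is at least $w$.

Let $v^+$ and $v^-$ be the vertices of $\Delta$ at which $\langle\cdot,\beta\rangle$ is largest and smallest. For $m\in S$ put
\[
l_m=\Bigl\lfloor\max_{m'\in S}\langle m'-m,a\rangle/w\Bigr\rfloor,\qquad J_m=J+l_mv^++(k-l_m)v^-\subset2k\Delta .
\]
The numbers $\langle\mu,\beta\rangle+\langle m,a\rangle$, for $m\in S$ and $\mu\in J_m$, lie in an interval of length $2w$.

Consider polynomials $R=\sum_{m\in S}R_m(y)x^m$ with $R_m$ supported on $J_m$. For $\xi\in\Xi$, parametrize $V$ near $\xi^\beta$ by $y=\xi^\beta\cdot(1+\tau,1+\phi(\tau))$. Let $R_{\xi,\lambda}(x)$ be the coefficient of $\tau^\lambda$ in $R(y,\xi^ax)$, and impose the equations
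\begin{equation}\label{system}
R_{\xi,\lambda}(1,\dots,1)=0\qquad(\xi\in\Xi,\ \lambda\text{ of order less than }T).
\end{equation}
By Lemma~\ref{taylor} and \eqref{hP}, they have height at most
\[
\cH=2wh+2nTwh+CT\log(1/\e).
\]

The system \eqref{system} holds if $R$ vanishes on $V\times W$, and we claim that the converse is true. Otherwise write $R=\sum_iA_i(y)B_i(x)$ on $V\times W$, with at most $e$ terms, the $A_i$ linearly independent on $V$, and $B_1$ nonzero on $W$. Whenever $B_1(\xi^a)\ne0$, a nontrivial combination of the $A_i$ vanishes to order $T$ at $\xi^\beta$. This contradicts Lemma~\ref{zero} and (D).

By \eqref{ehrhart}, the rank of the system is therefore at most
\[
\bigl(E(2k)-E(2k-1)\bigr)\bigl(E'(L)-E'(L-1)\bigr)\le\tfrac12\,\#J\,\#S .
\]
Lemma~\ref{siegel} gives a solution $R\ne0$ with $\h(R)\le\cH+C\log k$.

\subsection*{Conclusion}
Some $R_m$ is nonzero, hence nonzero on $V$. By Lemma~\ref{zero} and (D), we have $R_{\xi,\lambda}\neq0$ for some $\xi\in\Xi$ and some $\lambda$ of order less than $T$. This polynomial has height at most $2\cH+C\log k$. It is a multiple of $F_\xi$, because $R$ vanishes on $V\times W$ and involves only those $x_i$ that occur in $F$. So $\h(F_\xi)\le2\cH+C\log k$.

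Apply Lemma~\ref{gap} to $F_\xi$ at the points $(\xi'/\xi)^a$. Using \eqref{lower} and $\log k\le T+\log(1/\e)$, we obtain
\[
Dh\le c_2wh+C\e\log(1/\e)\,Dh+C\log(1/\e).
\]
By \eqref{dirichlet}, we can choose $Q$ so that $c_2w\le D/3$. Then we choose $\e$ so that $C\e\log(1/\e)\le1/3$. It follows that $|a|h\le H_0$ for an effective $H_0=H_0(n,d)$.

Finally, repeat the construction leading to \eqref{dirichlet} with a new value of $Q$. The numbers $\omega=\xi^{1/q}$, for $\xi\in\Xi$, are roots of the new $P(t^u)$ in distinct classes, and $|u|\h(\omega)\le H_0/(Qq)$. In Lemma~\ref{small} we have $\Theta\ll q(\log Q)^{n^3}$. If $Q$ is large in terms of $n$, $d$ and $H_0$, that lemma bounds $\#\Xi$, which is the desired contradiction.\qed

\section{Proof of Theorem \ref{tangent}}\label{s:tangent}

\subsection{Ultrapowers}
We work in an ultrapower with respect to a non-principal ultrafilter on $\mathbb N$, and put $\Omega={}^*\Qb\subset{}^*\C$. An \emph{internal} object is one given by a sequence of ordinary objects. Ordinary theorems apply to internal objects, by {\L}o\'s's theorem.

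Polynomials, varieties and subtori have finite degree unless they are called internal, and the Zariski topology is the usual one over the field ${}^*\C$. Exponent vectors $a$, heights and roots of unity are internal. The symbols $\ll$, $\asymp$ and $O$ refer to standard constants, and $X=o(Y)$ means that $X/Y$ is infinitesimal. We write $\equiv$ for equality up to roots of unity.

By countable saturation, an internal set that is dense in an irreducible variety contains a point that is generic over any given countable field of definition.

Let $\mathbf y$ be a finite tuple in ${}^*\C^\times$ and $\cK$ a subfield. We write $\td(\mathbf y/\cK)$ for the transcendence degree, and $\rk(\mathbf y/\cK)$ for the multiplicative rank modulo $\cK^\times$. We write $\rk^*(\mathbf y)$ for the dimension of the span of $\mathbf y$ in the ${}^*\Q$-vector space ${}^*\C^\times/{}^*\mu_\infty$. This way of counting, and the minimization used in \S\ref{ss:exp}, follow Zilber \cite{Zil}.

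\begin{lemma}\label{dense}
Let an internal set be dense in an irreducible variety $Z\subset\Gm^n$, and let $g$ be the dimension of the smallest coset containing $Z$. Suppose that any $l$ points of the set have $\rk^*\le lq+O(1)$. Then $\dim Z+q\ge g$.
\end{lemma}

\begin{proof}
Choose $l$ independent generic points in the set, over a field of definition of finite transcendence degree. There are $lg$ monomials in their coordinates that are multiplicatively independent over $\Z$. Their locus $V\subset\Gm^{lg}$ over $\Qb$ lies in no proper algebraic subgroup, and $\dim V\le l\dim Z+O(1)$. A generic point of $V$ avoids the closure of the exceptional set in Theorem~\ref{ZP}. Hence $lq+O(1)\ge lg-\dim V$. Now let $l\to\infty$.
\end{proof}

Let $\cQ\subset\Omega$ be the algebraic closure of ${}^*\Q$, that is, the field of elements of finite degree. Let $\rk^*(\mathbf y/\cQ)$ be the dimension of the span of $\mathbf y$ modulo the span of $\cQ^\times$. For every finite tuple $\mathbf y$ in $\Omega^\times$,
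\begin{equation}\label{predimQ}
\td(\mathbf y/\cQ)+\rk^*(\mathbf y/\cQ)\ge\rk(\mathbf y/\cQ).
\end{equation}

Indeed, let $Z$ be the locus of $\mathbf y$ over $\cQ$. Choose a finite extension $K$ of ${}^*\Q$ over which $Z$ is defined, and which contains the finitely many elements of $\cQ$ needed to witness the value of $\rk^*(\mathbf y/\cQ)$. The closure of the internal Galois orbit of $\mathbf y$ over $K$ is defined over $K$, so it equals $Z$. Lemma~\ref{dense} applies to this orbit with $q=\rk^*(\mathbf y/\cQ)$.

\subsection{A height inequality}
For $\eta\in{}^*\R$ with $\eta\ge1$, the elements of $\Omega$ of height $\ll\eta$ form an algebraically closed field $\cK_\eta$.

\begin{proposition}\label{height}
For every finite tuple $\mathbf y$ in $\Omega^\times$,
\begin{equation}\label{predimK}
\td(\mathbf y/\cK_\eta)+\rk^*(\mathbf y)\ge\rk(\mathbf y/\cK_\eta).
\end{equation}
\end{proposition}

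The proof combines the method of Vojta and Faltings, as developed in \cite{Rem}, with Habegger's use of Ax's theorem \cite{Hab}.

We need Faltings' product theorem in the following form \cite{Ev1}. Given $d_1,\dots,d_t$ and $\e>0$, there is $c$ with this property. Let $A\ne0$ be a polynomial over $\Qb$ on $\mathbb A^{d_1}\times\dots\times\mathbb A^{d_t}$, of multidegree at most $(k_1,\dots,k_t)$, with $k_i\ge ck_{i+1}$ and $k_t\ge c$. Suppose that $A$ vanishes to order at least $\e$ at $(p_1,\dots,p_t)$, the $i$th group of variables having weight $1/k_i$. Then some $p_i$ is a zero of a nonzero polynomial of degree at most $c$ and height at most $c(k_1+\h(A))/k_i$. (For $t=1$, add a dummy factor.)

\begin{proof}
\emph{Step 1: scales.} Filter the group generated by $\mathbf y$ by the order of magnitude of the height. We obtain scales $\eta_1,\dots,\eta_t$, with $\eta=o(\eta_1)$ and $\eta_i=o(\eta_{i+1})$, and points $y_i\in\Gm^{n_i}$ whose coordinates are monomials in $\mathbf y$. Every nontrivial standard monomial in $y_i$ has height $\asymp\eta_i$, and $n:=\sum_in_i=\rk(\mathbf y/\cK_\eta)$.

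Let $V_i$ be the locus of $y_i$ over the algebraically closed field $\cK_i^-$ of elements of height $o(\eta_i)$. Put $d_i=\dim V_i$, $V=\prod_iV_i$, $d=\dim V$ and $y=(y_1,\dots,y_t)$. Since $\cK_i^-$ contains $\cK_\eta(y_1,\dots,y_{i-1})$, we have $d\le\td(\mathbf y/\cK_\eta)$.

Choose $H$ with $\eta_t=o(H)$, and integers $s_i\asymp H/\eta_i$. For $\mu=(\mu_1,\dots,\mu_t)$ put $\tilde\mu=(\mu_i/s_i)_i$. Let $\Lambda\subset{}^*\R^n$ be spanned by the $\tilde\mu$ with $y^\mu\equiv1$, and let $U\subset\R^n$ be its standard part. Then $\dim U\ge n-\rk^*(\mathbf y)$. We suppose that \eqref{predimK} fails, so that $d<\dim U$.

At each place, $\log|y^\mu|_v$ depends only on $\tilde\mu$ modulo $\Lambda$. This gives the following.
\begin{itemize}
\item[($*$)] If $\cT$ is an internal set of exponents such that each $\tilde\mu$ is finite with standard part in $U$, then the vector $(y^\mu)_{\mu\in\cT}$ has height $o(H)$.
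\end{itemize}

\emph{Step 2: a minimal configuration.} For a rational subspace $M\subset\R^n$, put $u(M)=\dim(U\cap M)$, and let $d(M)$ be the transcendence degree on $V$ of the characters in $M$. Let $M_i$ be the projection to $\R^{n_i}$ of $M\cap(\R^{n_1}\times\dots\times\R^{n_i}\times0)$, and put $M^\circ=\bigoplus_iM_i$. Then $\dim M^\circ=\dim M$. Since $V$ is a product, $d(M^\circ)\le d(M)$.

Rescaling the $s_i$ by positive real numbers rescales $U$ blockwise. We choose these numbers algebraically independent over a countable field of definition of $U$. Then each $u(M)$ takes its least value among all rescalings. As $M^\circ$ is a limit of rescalings of $M$, semicontinuity gives $u(M^\circ)\ge u(M)$.

So among the $M\ne0$ of least dimension with $d(M)\le u(M)$, there is one with $M=M^\circ$. Replace each $y_i$ by the values of a basis of the characters in $M_i$, dropping the empty factors, and replace $U$ by $U\cap M$. Property ($*$) is preserved. We now have $d\le\dim U$, and $d(M)\ge u(M)$ for every proper rational subspace $M$.

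\emph{Step 3: independent monomials.} Embed a countable algebraically closed field of definition of $V$ in $\C$, and let $Y_1,\dots,Y_n$ be the coordinate functions. We claim that the forms $\omega_u=\sum_ju_j\,{\rm d}Y_j/Y_j$, for $u\in U$, span the cotangent space of $V$ at a general point.

If not, they annihilate a nonzero rational vector field. Let $\mathcal C$ be its field of constants, in a field of meromorphic germs that contains the $\log Y_j$. Let $M\ne\R^n$ be spanned by the characters lying in $\mathcal C$. By Ax's theorem \cite[Theorem 3]{Ax}, the $Y_j$ and the $\log Y_j$ have transcendence degree at least $n-\dim M+1$ over $\mathcal C$. But this degree is at most
\[
\bigl(d-d(M)\bigr)+\bigl(n-\dim(U+M)\bigr)\le n-\dim M .
\]
This proves the claim. So some $\omega=\omega_{u_1}\wedge\dots\wedge\omega_{u_d}$ is nonzero.

Compactify a smooth dense open subset of each $V_i$ by a divisor with simple normal crossings, and take the product. We use Deligne's theory \cite[\S3.2]{Del}. The nonzero logarithmic form $(2\pi i)^{-d}\omega$ has a nonzero class in $F^dH^d$, and this class is real. Since $F^d\cap\overline{F^d}\cap W_{2d-1}=0$, some $d$-fold residue of $\omega$ is nonzero.

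At the corresponding point of the boundary there are local coordinates $z$ in which $Y^\mu=z^{\nu(\mu)}\cdot(\text{unit})$. Here $\nu$ is a direct sum of linear maps $\Z^{n_i}\to\Z^{d_i}$. The residue is $\pm\det(\nu(u_1),\dots,\nu(u_d))$, so $\nu(U)=\R^d$. Monomials with distinct values of $\nu$ are linearly independent on $V$. The chart involves only finitely many coefficients, so this also holds for internal sets of monomials.

Let $\sigma\colon\R^d\to U$ be a linear section of $\nu$. For each integer vector $v=(v_i)_i$ with $|v_i|\le cs_i$, where $c>0$ is small and standard, round the solution $\mu$ of $\tilde\mu=\sigma((v_i/s_i)_i)$ to an integer vector. Then $\nu(\mu)=v+O(1)$. In this way we obtain a set $\cT$ as in ($*$), with $|\mu_i|\le s_i$ on $\cT$ and $\#\cT\gg\prod_is_i^{d_i}$, whose monomials are linearly independent on $V$.

\emph{Step 4: an identity of small height.} The monomials with $|\mu_i|\le2s_i$ span a space of dimension $\ll\prod_is_i^{d_i}$ on $V$. Choose a standard $e$ such that $e\,\#\cT$ exceeds twice this dimension, and put $\chi=Y_1^{\lfloor s_1/e\rfloor}$. Then $\h(\chi(y))\asymp H$.

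Choose a transcendence basis among the coordinates of each $V_i$. Giving it roots of unity as values, we get an internally Zariski dense set of points of $V_i$ of height $o(\eta_i)$. Apply Lemma~\ref{siegel} to the equations given by evaluation at products of such points. We find $A_0,\dots,A_e$, supported on $\cT$, not all zero and of joint height $o(H)$, such that
\begin{equation}\label{identity}
A_0+A_1\chi+\dots+A_e\chi^e=0\quad\text{on }V.
\end{equation}

The transcendence bases give local coordinates $\tau$ at $y$, normalized as in Lemma~\ref{taylor}. Give the $i$th group the weight $1/s_i$. We claim that a nonzero $A_l$ has infinitesimal order at $y$.

Over the complement of a hypersurface $q_i=0$ in $\mathbb A^{d_i}$, the variety $V_i$ is finite and free. Multiplication by its coordinates and their inverses is given by matrices of polynomials divided by $q_i$, all with coefficients in $\cK_i^-$. Hence the norm of $A_l\prod_iq_i^{n_is_i}$, a determinant of standard size, is a nonzero polynomial of multidegree $(O(s_i))_i$ and height $o(H)$. Its order at the projection of $y$ is at least that of $A_l$.

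If this order were not infinitesimal, the product theorem would put the projection of some $y_i$ on a hypersurface of finite degree and height $o(H)/s_i=o(\eta_i)$. This contradicts the definition of $V_i$, and the claim follows.

Let $\tau^\lambda$ be a monomial of least weight whose coefficients $\alpha_l$ in the $A_l$ are not all zero. By \eqref{identity}, $\sum_l\alpha_l\chi(y)^l=0$. The order of $\tau^\lambda$ in the $i$th group is $o(s_i)$. So ($*$) and Lemma~\ref{taylor}, applied to each $V_i$ with equations of height $O(\eta_i)$, show that $(\alpha_l)_l$ has height $o(H)$. Hence $\h(\chi(y))=o(H)$, a contradiction.
\end{proof}

\subsection{The size of the exponents}\label{ss:exp}
Suppose that Theorem~\ref{tangent} is false. A sequence of counterexamples gives an irreducible $F$ over ${}^*\C$ such that $W$ is not a coset and the internal set $\cS$ of tangent points $x=\xi^a$ is dense in $W$.

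After dividing by the connected stabilizer, we may assume that $W$ has finite stabilizer, with $n\ge2$. Then the differences of exponents of $F$ span $\Q^n$. So $w_a(F)\asymp|a|$, and $F$ and $\partial_aF$ are coprime. We take $a$ primitive; then $x$ determines $a$ up to a sign, which we fix.

Normalize one coefficient of $F$ to be $1$. For any internal derivation of ${}^*\C$, differentiate $F(\xi^a)=0$. Since $\partial_aF(x)=0$, the polynomial obtained by differentiating the coefficients of $F$ vanishes on $\cS$. It has smaller support than $F$, so it is zero. Thus $F$ is defined over $\Omega$. After discarding the points in finitely many proper subgroups, we have $F(t^a)\ne0$, so all points of $\cS$ are defined over $\Omega$.

Call an internal subset of $\cS$ \emph{large} if it is dense in $W$. \emph{Generic} will mean generic in $W$ over a fixed countable algebraically closed field of definition $K_0$. Saturation gives the following principle.
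\begin{itemize}
\item[(S)] If countably many internal subsets of a large set cover its generic points, then one of them is large.
\end{itemize}
We will repeatedly replace $\cS$ by a large subset.

Let $\cK$ be $\cQ$ or some $\cK_\eta$. Let $r_\cK$ be the second term of \eqref{predimQ} or \eqref{predimK}, respectively. Among the finite tuples in $\Omega^\times$ that contain a prescribed element, choose one, $\mathbf g$, that minimizes the nonnegative integer
\[
\td(\mathbf g,F/\cK)+r_\cK(\mathbf g)-\rk(\mathbf g/\cK),
\]
where $F$ stands for its coefficients. Let $\cL$ be the algebraic closure of $\cK(\mathbf g,F)$. Let $\Gamma\subset\cL^\times$ be the division group of the group generated by $\cK^\times$ and $\mathbf g$. Then $\Gamma/\cK^\times$ is countable.

For $x\in\Gm^n(\Omega)$, let $G_x$ be the subtorus defined by the standard characters $m$ with $x^m\in\Gamma$, and put $\epsilon(x)=r_\cK(\mathbf g,x)-r_\cK(\mathbf g)$. The coset $xG_x$ is defined over $\cL$, and the minimality of $\mathbf g$ gives
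\begin{equation}\label{increment}
\td(x/\cL)+\epsilon(x)\ge\dim G_x .
\end{equation}

\begin{lemma}\label{hull}
Let $x\in\cS$ be generic.
\begin{enumerate}
\item If $a\in\cK^n$, then $G_x\ne\Gm^n$, and both $F$ and $\partial_aF$ vanish on a subvariety of $xG_x$ of codimension at most $1$.
\item If $\epsilon(\tilde x)=0$ for some $\tilde x\in x\cdot\Gm^n(\cK)$, then $x\in\Gamma^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $\epsilon(x)\le1$. The locus of $x$ over $\cL$ lies in $\{F=\partial_aF=0\}$, which has dimension at most $n-2$. Both assertions follow from \eqref{increment}.

In (2), the inequality \eqref{increment} for $\tilde x$ shows that the locus of $x$ over $\cL$ is $xG_x$. So $xG_x\subset W$. As $x$ is generic, $G_x$ stabilizes $W$, and hence it is trivial.
\end{proof}

\begin{lemma}\label{exponents}
Put $H=2+\h(F)$. Then $H$ is infinite and, after shrinking $\cS$:
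\begin{enumerate}
\item $|a|\le H^{O(1)}$ and $\h(x)\asymp H$ for all $x\in\cS$;
\item every large subset has diameter $\sup\h(x/x')\ge H^c$, with $c>0$ standard.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\cK=\cQ$ and let $x$ be generic. By Lemma~\ref{hull}(1), we have $x^m\in\Gamma$ for some standard $m\ne0$. Since $x^m\neq1$, we have $\langle m,a\rangle\ne0$, and therefore $\epsilon(x)=0$. So $x\in\Gamma^n$. By (S), we may assume that all the quotients $x/x'$, with $x,x'\in\cS$, have degree $O(1)$.

The points with a given $a$ are not dense in $W$. By Lemma~\ref{dense} with $q=0$, neither are those whose $\xi$ lies in the span of a given finite set. So every large set contains triples $x,x',x''$ with $\xi,\xi',\xi''$ independent over ${}^*\Q$ and with $a,a',a''$ pairwise non-proportional. Once $x'$ and $x''$ are fixed, $x$ can range over a large set.

Let $\eta\ge2$ bound the diameter of such a triple. The multiplicative relations among the $2n$ coordinates of $x/x''$ and $x'/x''$ span the space
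\[
\{(m,m')\ :\ \langle m,a\rangle=\langle m',a'\rangle=\langle m+m',a''\rangle=0\},
\]
whose first projection is $a^\perp$. The relations among boundedly many numbers of bounded degree and height at most $\eta$ are generated by vectors of norm $\eta^{O(1)}$ \cite{Mas}. As $a$ is primitive, it follows that $|a|\le\eta^{O(1)}$. The same holds for $a'$.

Now choose $m\perp a'$ with $\langle m,a\rangle\neq0$ and $|m|\le|a'|$. Then $\h(\xi)\le\h((x/x')^m)$, so $\h(x)\le\eta^{O(1)}$.

After discarding the zeros of the proper subsums of $F$, Lemma~\ref{gap} gives $\h(x)\ll H$. So $|a|\le H^{O(1)}$ on a large set. This set involves infinitely many $a$, so $H$ is infinite.

Finally, any large set determines $F$ by linear equations. Cramer's rule gives $H\ll1+\sup\h(x)$ over that set, with a constant independent of the set. So $\h(x)\gg H$ outside a non-dense set. Together with $\h(x)\le\eta^{O(1)}$, this also gives (2).
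\end{proof}

\subsection{Approximation to a hypersurface}

\begin{lemma}\label{close}
After shrinking $\cS$ and a standard change of coordinates, there is a splitting $x=(y,z)\in\Gm^r\times\Gm^{n-r}$, $a=(a',a'')$, with $0<r<n$, and there is a nonzero $R\in\Omega[Y_1,\dots,Y_r]$, with the following properties. The points $y$ form a set of diameter $\ll\log H$. For all $x\in\cS$ and all internal embeddings $\sigma\colon\Omega\to{}^*\C$,
\begin{equation}\label{approx}
|\sigma R(y)|\ll\frac{|a'|}{|a|}\,\|\sigma R_y\| .
\end{equation}
\end{lemma}

\begin{proof}
Take $\cK=\cK_{\log H}$, which contains the coordinates of every $a$. Let $x$ be generic, and choose coordinates with $G_x=1\times\Gm^{n-r}$. Then $y\in\Gamma^r$, and $r>0$ by Lemma~\ref{hull}(1). We show that, if $r<n$, then \eqref{approx} holds for some $R\in K_0[Y]$. The lemma then follows from (S), because Lemma~\ref{exponents}(2) excludes $r=n$ on a large set.

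The coordinates of $y$ are algebraically independent over $K_0$. The derivations $y_i\,\partial/\partial y_i$ extend to the algebraic closure of $K_0(y)$, and we use them to define $\partial_{a'}$ on this field. Over it, $F(y,Z)$ is a product of distinct conjugate irreducible factors. By Lemma~\ref{hull}(1), one of them, $F_1$, divides $(\partial_aF)(y,Z)$. So $F_1$ divides $\partial_aF_1$, which must then be a scalar multiple of $F_1$. Hence, if $\psi$ is the quotient of the coefficients of $Z^m$ and $Z^{m'}$ in $F_1$,
\begin{equation}\label{logder}
\partial_{a'}\psi/\psi=\langle m'-m,a''\rangle .
\end{equation}
The differences $m'-m$ span $\Q^{n-r}$, since $W$ has finite stabilizer. So we can choose $\psi$ such that the integer \eqref{logder} has absolute value $\gg|a''|$.

Let $R\in K_0[Y]$ be the product of the first coefficient, the last coefficient and the discriminant of the irreducible equation of $\psi$. Fix $\sigma$. On a polydisc of relative radius $\varrho\asymp|\sigma R(y)|/\|\sigma R_y\|$ around $\sigma y$, the polynomial $\sigma R$ has no zeros. There $\psi$ defines a holomorphic function without zeros.

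On each coordinate disc this function is constant or takes each value $O(1)$ times. So the image of $\log\psi$ contains no disc of radius larger than $O(1)$. By Bloch's theorem, the logarithmic derivatives of $\psi$ at the centre are $O(1/\varrho)$. Now \eqref{logder} gives $\varrho\,|a''|\ll|a'|$. Since also $\varrho\ll1$, we obtain \eqref{approx}.
\end{proof}

The next lemma uses an interpolation determinant, in the manner of Laurent.

\begin{lemma}\label{determinant}
For every standard $\kappa>0$ there is a standard $\kappa'>0$ with the following property. Let $L\ge1$ be standard, let $k$ and $\ell$ be infinite, and let $x_0=(y_0,z_0)\in\Gm^n(\Omega)$. Let $\cT\subset[0,k]^r\times[0,L]^n$ be an internal set of at least $\kappa k^rL^{n-1}$ exponents, whose monomials $Y^\mu X^m$ are linearly independent on $\Gm^r\times W$. Suppose that $|\sigma R(y)|\le e^{-\ell}\|\sigma R_y\|$ for all $\sigma$ and all $x$ in a large set. Then, for some $x$ in this set, the vector
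\[
\mathbf v(x)=\bigl((y/y_0)^\mu(x/x_0)^m\bigr)_{(\mu,m)\in\cT}
\]
has height at least $\kappa'k\ell$.
\end{lemma}

\begin{proof}
We do not use the form $\xi^a$ of the points, so after a translation we may assume that $x_0=1$. Put $M=\#\cT$ and $T=\lfloor\e k\rfloor$, with $\e>0$ standard.

Let $\mathcal E$ be the space of internal polynomials $A(Y,X)$ supported on $\cT$ such that $R^{2T}$ divides $A(Y,x)$ for every $x\in W$. The polynomials in $Y$ of partial degrees at most $k$ span a space of dimension $\ll Tk^{r-1}$ modulo $R^{2T}$. Those in $X$ of partial degrees at most $L$ span a space of dimension $\ll L^{n-1}$ on $W$. So $\mathcal E$ has codimension $\ll\e k^rL^{n-1}$. We fix $\e$, independently of $L$, so that $\dim\mathcal E\ge M/2$.

For $x$ in the large set, put $A^x(u)=A(yu,x)$. Consider the Taylor coefficients of order less than $T$ of the $A^x$ at $u=(1,\dots,1)$, as linear forms in $A$. These forms have rank $M$. Otherwise they all vanish on some $A\ne0$. Write $A=\sum_iA_i(Y)B_i(X)$ on $\Gm^r\times W$, with finitely many terms, the $A_i$ linearly independent and $B_1\neq0$ on $W$. Lemma~\ref{zero} then gives a polynomial $G\ne0$ of finite degree with $B_1(x)G(y)=0$ on the large set, which is impossible.

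So we can choose $M$ of these forms, attached to points $x^{(1)},\dots,x^{(M)}$, with a nonzero determinant $\mathcal D$. At a finite place, $|\mathcal D|_v\le\prod_j\|\mathbf v(x^{(j)})\|_v$.

At an embedding $\sigma$, make a unitary change of basis so that at least $M/2$ basis vectors lie in $\sigma\mathcal E$. Every entry in a row attached to $x$ is at most $e^{O(k)}\|\sigma\mathbf v(x)\|$. For a basis vector $A\in\sigma\mathcal E$, write $A^x=(\sigma R_y/\|\sigma R_y\|)^{2T}B$. By Gelfond's inequality, $\|B\|\le e^{O(k)}\|\sigma\mathbf v(x)\|$. On the polydisc of radius $e^{-\ell}$ around $(1,\dots,1)$ we have $|\sigma R_y|\ll e^{-\ell}\|\sigma R_y\|$. By Cauchy's inequality, the corresponding entries are at most $e^{O(k)-T\ell}\|\sigma\mathbf v(x)\|$. Therefore
\[
|\sigma\mathcal D|\le M!\;e^{O(kM)-T\ell M/2}\prod_j\|\sigma\mathbf v(x^{(j)})\| .
\]
The product formula gives $\max_j\h(\mathbf v(x^{(j)}))\ge T\ell/2-O(k)\ge\e k\ell/3$.
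\end{proof}

\subsection{End of the proof}
After shrinking $\cS$ and reordering the coordinates of $y$, we may assume that $|a_1|=|a'|\ne0$. Put
\[
\theta=a/a_1,\qquad\theta'=a'/a_1,\qquad s=|\theta|.
\]
Then $x\equiv y_1^\theta$ and $y\equiv y_1^{\theta'}$. By Lemma~\ref{exponents}, $s\,\h(y_1)\asymp H$. The factor in \eqref{approx} is $1/s$.

Suppose that the set where $\h(y_1)\le\e\log H$ is large, for a standard $0<\e\le1$. On this set $s\gg H/\log H$. So Lemma~\ref{determinant} applies with $\ell=\frac12\log H$, $L=1$, $x_0=1$ and $\cT=[0,k]^r\times\{0\}$, and it gives $\e\gg1$.

We may therefore assume that $\h(y_1)\gg\log H$ on $\cS$. Fix one value $g$ of $y_1$. As $\h(y_1/g)\ll\log H$, we have on all of $\cS$
\[
\h(y_1)\asymp\phi:=\h(g)+\log H,\qquad s\asymp s_0,
\]
where $s_0$ is a fixed positive internal integer.

Put $\eta=s_0\log H$. Every $x\in\cS$ is the product of $g^\theta$ and a point with coordinates in $\cK_\eta$. Apply Lemma~\ref{hull}(2) with $\cK=\cK_\eta$ and with $g$ as the prescribed element. By (S), we may assume that $\cS$ has diameter $\ll\eta$. Lemma~\ref{exponents}(2) then shows that $\ell:=\frac12\log s_0\gg\log H$.

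Let $x_0\in\cS$, with corresponding data $y_0$, $y_{0,1}$, $\theta_0$ and $\theta_0'$. From
\[
x/x_0\equiv y_1^{\theta-\theta_0}(y_1/y_{0,1})^{\theta_0}
\]
we get $|\theta-\theta_0|\phi\ll\eta$ and $|\theta'-\theta'_0|\phi\ll\log H$.

Now let $L$ be a large standard integer, and put $k=Ls_0$. The implied constants below do not depend on $L$. By the box principle, we may shrink $\cS$ and change $x_0$ so that
\[
|\theta-\theta_0|\,\phi\le\eta/L,\qquad|\theta'-\theta_0'|\,\phi\le(\log H)/L .
\]
Put $\lambda_x(\mu,m)=\langle\mu,\theta'\rangle+\langle m,\theta\rangle$. On the box $[0,k]^r\times[0,L]^n$ we have $|\lambda_x-\lambda_{x_0}|\,\phi\ll\eta$ and $|\lambda_{x_0}|\ll Ls_0$.

We have $w_{\theta_0}(F)\asymp s_0$. So the box contains a set $\cT$ of $\gg k^rL^{n-1}$ lattice points on which $\lambda_{x_0}$ varies by less than $w_{\theta_0}(F)$. No nonzero multiple of $F(X)$ is supported on $\cT$. Hence the monomials in $\cT$ are linearly independent on $\Gm^r\times W$.

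Up to roots of unity, the entries of $\mathbf v(x)$ are
\[
y_1^{\lambda_x-\lambda_{x_0}}\,(y_1/y_{0,1})^{\lambda_{x_0}} .
\]
So $\h(\mathbf v(x))\ll\eta$ for all $x\in\cS$. On the other hand, \eqref{approx} and Lemma~\ref{determinant} give a point with $\h(\mathbf v(x))\gg k\ell\gg L\eta$. For large $L$ this is a contradiction.\qed

\section{Proofs of Theorems \ref{uniform} and \ref{size}}\label{s:main}

We use the fact that a nonzero root of $f_a\ne0$ has multiplicity at most $N$, as one sees from a Vandermonde determinant.

\begin{proof}[Proof of Theorem \ref{uniform}]
We may take $a$ primitive. Then $x=\xi^a$ determines $\TT_a$. Let $\Phi=\gamma_0+\sum_i\gamma_ix_i$. A primitive matrix parametrizes a subtorus $G\subset\Gm^N$. It explains $\xi$ if and only if $\TT_a\subset G$ and some prime divisor of $G$ through $x$ has multiplicity $\operatorname{ord}_\xi f_a$ in the divisor of $\Phi|_G$.

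Suppose that the theorem fails. Passing to the ultrapower, we obtain $\gamma\in{}^*\C^{N+1}$ such that no finite set of internal subtori explains the internal set of all the points $x$ in question. We show, on the contrary, that finitely many suffice for each internal subset $\cS$. We argue by noetherian induction on the closure $W$ of $\cS$. So we may assume that $W$ is irreducible, and we may discard proper closed subsets of $W$.

Let $x_0=\xi_0^{a_0}\in\cS$, and let $x_0G_0$ be the smallest coset containing $W$. There are two cases.

Suppose that $x_0$ is not torsion modulo $G_0$. Then every $\xi$ is multiplicatively dependent on $\xi_0$, and Lemma~\ref{dense} with $q=0$ gives $W=x_0G_0$. All the $\TT_a$ have the same one-dimensional image modulo $G_0$. So they lie in $G=G_0\TT_{a_0}$. In this internal torus $W$ is a prime divisor, and each $\TT_a$ is transversal to it.

Suppose that $x_0$ is torsion modulo $G_0$. As $\xi$ is not a root of unity, every $\TT_a$ lies in $G=G_0$, and so does $W$. Since $f_a\ne0$, we have $W\ne G$. By Lemma~\ref{dense} with $q=1$, $W$ is a prime divisor of $G$. It is not a coset, by the choice of $G_0$. By Theorem~\ref{tangent}, outside a proper closed subset, $W$ is smooth at $x$ and transversal to~$\TT_a$.

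In both cases, let $e\le N$ be the multiplicity of $W$ in the divisor of $\Phi|_G$. Let $\partial$ be an invariant derivation of $G$ that is not everywhere tangent to $W$. Then $\partial^e\Phi$ is a linear polynomial that does not vanish on $W$, and we discard its zeros. Near each remaining point, $\Phi|_G$ is a unit times the $e$th power of an equation of $W$. Transversality gives $\operatorname{ord}_\xi f_a=e$. So $G$ explains all the remaining points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{size}]
All constants in this proof are effective and depend only on $N$. Put $K=\Q(\gamma)$.

We first descend as in \cite[\S4]{ASZ}, starting from $n=N$, $B=I$ and $\theta=a$. Let $\widetilde F$ be the squarefree part of $F_B$, and put $X=\{\widetilde F=\partial_\theta\widetilde F=0\}$. The degree of $X$ is bounded in terms of $B$. If an irreducible factor $P$ of $\widetilde F$ divides $\partial_\theta\widetilde F$, then $\partial_\theta P$ is proportional to $P$, which bounds $\rho(\theta)$. So either Theorem~\ref{count} applies to $X$ and $\theta$, or $\theta$ is orthogonal to a nonzero integer vector bounded in terms of $B$.

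In the second case we express $\theta$ in a bounded basis of the orthogonal lattice. This lowers $n$, and we repeat the argument. After fewer than $N$ steps we have $|B|\ll1$ and $|\theta|\ll|a|$, and the multiple roots of $\widetilde F(t^\theta)\in K[t^{\pm1}]$ lie in $O(1)$ classes.

If $\xi$ is a simple root of $\widetilde F(t^\theta)$, then $B$ explains it. So we may assume that the conjugates of $\xi$ over $K$ lie in $O(1)$ classes.

Let $e$ be the multiplicity of $\xi$ in $f_a$, and put $a_0=0$. Split $\{0,\dots,N\}$ into as many blocks $\Lambda$ as possible such that each $\sum_{i\in\Lambda}\gamma_it^{a_i}$ vanishes to order at least $e$ at $\xi$. Choose an index $i_\Lambda$ in each block, taking $0$ in the block that contains it. For $i\in\Lambda$ write
\[
a_i=a_{i_\Lambda}+ga_i',
\]
where $g$ is the greatest common divisor of all the differences $a_i-a_{i_\Lambda}$. We have $g\ne0$ because $f_a\ne0$. Put $\omega=\xi^g$.

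Let $B$ now be the matrix whose columns are $a'$ and the indicator vectors of the blocks not containing $0$. It is primitive, because $a'$ is primitive and $a'_{i_\Lambda}=0$. We have $a=B\theta$ with $\theta=(g,(a_{i_\Lambda})_{\Lambda\not\ni0})$, so $|\theta|\le2|a|$. Each $\sum_{i\in\Lambda}\gamma_iy_1^{a_i'}$ is divisible by $(y_1-\omega)^e$, and hence so is $F_B$. No higher power divides $F_B$, since $F_B(t^\theta)=f_a$. Thus $B$ explains $\xi$, and it remains to bound $D=|a'|=|B|$.

For every polynomial $p$ of degree less than $e$ and every block $\Lambda$,
\begin{equation}\label{blocks}
\sum_{i\in\Lambda}\gamma_i\,p(a_i')\,\omega^{a_i'}=0 .
\end{equation}
By the choice of the blocks, no nonempty proper subsum vanishes for all $p$. So we can choose $p$, with integer coefficients of size $O(1)$, such that no nonempty proper subsum of any of the equations \eqref{blocks} vanishes. The same then holds for the conjugates of $\omega$ over $K$.

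The number of solutions in roots of unity, without vanishing subsums, of an equation $\alpha_1\zeta_1+\dots+\alpha_l\zeta_l=1$ with complex coefficients is effectively bounded in terms of $l$ \cite{Ev2}. As $a'$ is primitive, each class therefore contains $O(1)$ conjugates of $\omega$. Hence $[\Q(\omega):\Q]\ll\delta$.

Lemma~\ref{gap}, applied to \eqref{blocks}, gives
\begin{equation}\label{final}
D\,\h(\omega)\ll h+\log2D .
\end{equation}
By Dobrowolski's theorem \cite{Dob}, $\h(\omega)\gg\delta^{-1}(\log3\delta)^{-3}$. The stated bound for $D$ follows.
\end{proof}

\section{On Lehmer's conjecture}\label{s:lehmer}

Let $C(N,\delta,h)$ be the least bound for $|B|$ that is valid in \cite[Theorem 1.1]{ASZ} for all $\gamma$ of degree at most $\delta$ and height at most $h$. Lehmer's conjecture asserts that $[\Q(\xi):\Q]\h(\xi)$ is bounded away from $0$ on $\Qb^\times\setminus\mu_\infty$.

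\begin{proposition}\label{lehmer}
Let $N\ge3$. For all $\delta\ge1$ and $h\ge2$ we have
\[
C(N,\delta,h)\gg\delta(h+\log3\delta).
\]
The reverse inequality holds, with a constant depending only on $N$, if and only if Lehmer's conjecture is true.
\end{proposition}

\begin{proof}
Consider \eqref{ex1} or \eqref{ex2}, completed by zero coefficients. Suppose that $a=B\theta$ and that $F_B$ has a multiple irreducible factor $P$. Put $b_0=0$, and consider only the indices with $\gamma_i\ne0$.

On $\{P=0\}$, the vector $(\gamma_iy^{b_i})_i$ is an affine relation among the $b_i$. If these three or four points were not collinear, the space of such relations would have dimension at most $1$. Two independent characters would then be constant on a hypersurface, which is impossible. So the $b_i$ are collinear. As the $a_i$ are coprime, $b_i=a_iv$ for a nonzero integer vector $v$. Hence $|B|\ge n$.

If $h\ge10\log3\delta$, use \eqref{ex1} with $\xi=2^{1/\delta}$ and $n=\lfloor\delta h\rfloor$. Its height is at most $h\log2+\log(\delta h)\le h$. Otherwise use \eqref{ex2} with $2^k\le\delta<2^{k+1}$, or the polynomial $(t-2)^2$ if $\delta=1$. This proves the lower bound.

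Under Lehmer's conjecture, \eqref{final} gives $D\ll\delta(h+\log3\delta)$. Conversely, assume the reverse inequality, and apply it to \eqref{ex1} for an arbitrary $\xi\notin\mu_\infty$ of degree $\delta$. We obtain $n\ll\delta(n\h(\xi)+\log n+\log3\delta)$. Letting $n\to\infty$ gives $\delta\h(\xi)\gg1$.
\end{proof}

\end{document}
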